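\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\pair}{\langle\cdot,\cdot\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\tors}{tors}

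\title[A short proof of quantitative universality]{A short proof of quantitative universality for cokernels of matrices with symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shen's quantitative universality theorems for cokernels of random symmetric and alternating integral matrices. We make the rows uniform one at a time, and a collision identity bounds the cost of each replacement by a single bilinear character sum. The argument treats both symmetry classes and all primes together. For $n\times n$ matrices with $\epsilon$-balanced entries it gives the error $O(\exp(-\epsilon n/5))$. This includes the symmetric case at $p=2$, where the earlier bound was stretched-exponential.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many statistics of a large random matrix retain its symmetry class and forget the law of its entries. For an $n\times n$ integral matrix $Q$, one such statistic is the cokernel
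\[
\Cok(Q)=\Z^n/Q\Z^n.
\]
Each symmetry class has its own limit law. Unconstrained matrices give the Cohen--Lenstra distribution (Friedman--Washington \cite{FW}). Symmetric matrices give groups with a symmetric pairing, which model sandpile groups (Clancy--Kaplan--Leake--Payne--Wood \cite{CKLPW}). Alternating matrices give a model for Tate--Shafarevich groups (Bhargava--Kane--Lenstra--Poonen--Rains \cite{BKLPR}). These papers compute the law when the entries are Haar-distributed in $\Z_p$.

Wood \cite{Wood} proved that the symmetric limit is universal by computing surjection moments. Hodges \cite{Hodges} extended her theorem to include the pairing, Nguyen--Wood \cite{NW} treated alternating matrices, and Jung--Lee--Yu \cite{JLY} found the sharp sparsity threshold for the law of the group. These proofs all pass through a moment problem and give no rate of convergence. The first rates, which Wood had asked for in \cite[Section 1.6]{Wood}, were obtained by Shen \cite{Shen}. Our purpose is to give a much shorter proof of Shen's theorems, with better error terms.

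\begin{defi}
A random integer is \emph{$\epsilon$-balanced} if each residue class modulo each prime has probability at most $1-\epsilon$.
\end{defi}

Let $P$ be a nonempty finite set of primes, and put $\Cok(Q)_P=\bigoplus_{p\in P}\Z_p^n/Q\Z_p^n$. This group is finite exactly when $Q$ is nonsingular, and it is then the $P$-primary part of $\Cok(Q)$. Its torsion subgroup is written $\Cok_{\tors}(Q)_P$. A \emph{$P$-group} is a finite abelian group whose order has all its prime factors in $P$. If $M$ is symmetric and nonsingular, then $(x,y)\mapsto x^TM^{-1}y \bmod \Z$ is a perfect symmetric pairing on $\Cok(M)$, and $\pair_P$ denotes its restriction to $\Cok(M)_P$.

\begin{thm}[Symmetric case]\label{thm:sym}
Let $\epsilon>0$, and let $G$ be a $P$-group with a perfect symmetric pairing $\pair_G:G\times G\to\Q/\Z$. There is a constant $K=K(G,P,\epsilon)$ with the following property. If $n\ge1$ and $M_n$ is a random symmetric $n\times n$ matrix with independent $\epsilon$-balanced entries on and above the diagonal, then
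\begin{multline*}
\left|\Prob\bigl(\det M_n\neq0,\ (\Cok(M_n)_P,\pair_P)\simeq(G,\pair_G)\bigr)
-\frac{\prod_{p\in P}\prod_{k\ge1}(1-p^{1-2k})}{|G|\,|\Aut(G,\pair_G)|}\right|\\
\le K\exp(-\epsilon n/5).
\end{multline*}
\end{thm}

Let $\mathcal S_P$ be the class of $P$-groups of the form $H\oplus H$. Each $G\in\mathcal S_P$ carries a perfect alternating pairing, unique up to isomorphism \cite[Section 3]{BKLPR}, and $\Sp(G)$ denotes its isometry group.

\begin{thm}[Alternating case]\label{thm:alt}
Let $\epsilon>0$ and let $G$ be a $P$-group. For $m\ge2$, let $A_m$ be a random alternating $m\times m$ matrix with independent $\epsilon$-balanced entries above the diagonal. If $G\in\mathcal S_P$, there is a constant $K=K(G,P,\epsilon)$ such that for all $n\ge1$,
\[
\left|\Prob\bigl(\Cok(A_{2n})_P\simeq G\bigr)-\frac{|G|}{|\Sp(G)|}\prod_{p\in P}\prod_{k\ge1}(1-p^{1-2k})\right|\le K\exp(-2\epsilon n/5)
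\]
and
\begin{multline*}
\left|\Prob\bigl(\Cok_{\tors}(A_{2n+1})_P\simeq G,\ \corank(A_{2n+1})=1\bigr)-\frac{1}{|\Sp(G)|}\prod_{p\in P}\prod_{k\ge1}(1-p^{-1-2k})\right|\\
\le K\exp(-2\epsilon n/5).
\end{multline*}
If $G\notin\mathcal S_P$, neither $\Cok(A_{2n})_P$ nor $\Cok_{\tors}(A_{2n+1})_P$ is ever isomorphic to $G$.
\end{thm}

These statements contain \cite[Theorems 1.2 and 1.3]{Shen}. There the constant in the exponent depends on $G$ and $P$, and in the symmetric case with $2\in P$ the bound is $K\exp(-cn^{1/2})$. Exponential decay at $p=2$ is posed as a problem in \cite[Section 1.2]{Shen}, even for the corank over $\F_2$. We deduce both theorems from Theorem~\ref{thm:quotient}, which says that the whole congruence class of the matrix modulo any fixed integer is exponentially close in law to that of a uniform matrix. The same proof handles the outermost corners jointly (Proposition~\ref{prop:corners}).

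\subsection{A brief summary of the method}

Shen follows the exposure process of Maples \cite{Maples,MaplesSym}, with Fourier estimates in the style of Ferber--Jain--Sah--Sawhney \cite{FJSS}. The matrix is grown one row and column at a time, and each step is analyzed for a fixed corner. This requires corank and non-sparsity estimates for that corner, a decoupling argument for quadratic phases, and a separate treatment of the prime $2$. It also uses normal forms of $p$-adic quadratic forms to set up a Markov chain, and a hitting-time argument to show that the chain forgets its starting point. None of these steps appears below.

We work over $R=\Z/a\Z$, keep the size fixed, and replace each row and column in turn by a uniform one. Adding multiples of the other rows and columns to the $i$th preserves the congruence class. So we may first average the law of the $i$th column over the group of these operations. Averaging over a group is an orthogonal projection, and therefore the squared $L^2$-norm of the averaged law is a collision probability. The main observation is that we can take the expectation of this probability over the \emph{rest of the matrix}, which leaves only sums
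\[
\E\exp\bigl(2\pi\sqrt{-1}\,u^TMv/a\bigr),\qquad u,v\in R^n.
\]
The phase is linear in the entries of $M$, so each sum factors. The vectors $u,v$ are described by $n$ points of the plane $R^2$, and a pigeonhole argument in that plane finishes the proof.

Several ingredients come from earlier work. Lvov \cite{Lvov} used Lindeberg replacement of columns, with averaging over the span of the other columns, for matrices without symmetry over finite local rings. Lvov also points to an equivalent replacement strategy in \cite{MaplesSym}, and remarks that Shen's symmetric results are beyond the methods of \cite{Lvov}. The sum in Proposition~\ref{prop:fourier} is the case of a cyclic target group in the moment computation of Jung--Lee--Yu \cite[Section 2]{JLY}, which builds on \cite{Wood}. Sorting its terms by isotropic subgroups is their approach as well, and we prove the exponential bound that we need directly. Bounding total variation by a collision probability is standard, for instance in the leftover hash lemma \cite{ILL}. The Haar computation in Section~\ref{sec:haar} follows the counting arguments of \cite{FW,CKLPW,BKLPR}.

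\begin{rmk}
At $p=2$ the form $u^TMu$ sees only the diagonal of a symmetric matrix $M$. This degeneracy is covered by Case 3 in the proof of Proposition~\ref{prop:fourier}, and it costs nothing in the rate.
\end{rmk}

\subsection{Further questions}

The proof gives the error $(1-\epsilon)^{n/4+o(n)}$, whereas a row can vanish with probability about $(1-\epsilon)^n$. We do not know the best exponent. Our constant $K$ still depends on $G$ and $P$, so the question of absolute constants in \cite[Section 1.2]{Shen} is answered only for the exponent. It would also be interesting to treat graph Laplacians, whose diagonal entries are not independent of the others.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} contains two preliminary lemmas. Section~\ref{sec:haar} reduces the events in our theorems to a finite ring and computes their Haar probabilities. Section~\ref{sec:fourier} bounds the character sum. Section~\ref{sec:proof} carries out the replacement and proves both theorems. Appendix~\ref{sec:index} lists the notation.

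\subsection{Notations}

We write $[n]=\{1,\dots,n\}$, and $e_1,\dots,e_n$ for the standard basis. Subscripts on $O(\cdot)$ list the parameters on which the constant may depend. Alternating matrices have zero diagonal over every ring. Matrices $M$ and $U^TMU$ are \emph{congruent} if $U$ is invertible over the ring in question.

The symbol $\fM_n$ stands for either $\Sym_n$ or $\Alt_n$, with $\sigma=1$ in the first case and $\sigma=-1$ in the second. The \emph{free entries} of a matrix are those above the diagonal, together with the diagonal entries if $\sigma=1$. We put $\kappa=1$ for alternating matrices of odd size, and $\kappa=0$ otherwise.

\section{Preliminaries}\label{sec:prelim}

Taking the prime $2$ shows that $\epsilon$-balanced integers exist only for $\epsilon\le1/2$. We assume $0<\epsilon\le1/2$ from now on. For an integer $a\ge2$, put $R=\Z/a\Z$ and $\psi(t)=\exp(2\pi\sqrt{-1}\,t/a)$ for $t\in R$.

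\begin{defi}
A random element of $R$ is \emph{$\epsilon$-balanced} if each residue class modulo each prime $p\mid a$ has probability at most $1-\epsilon$. A random matrix in $\fM_n(R)$ is \emph{$\epsilon$-balanced} if its free entries are independent and $\epsilon$-balanced.
\end{defi}

In particular, a uniform element of $R$ is $\epsilon$-balanced. The first part of the next lemma is a form of \cite[Lemma 4.2]{Wood}.

\begin{lemma}\label{lem:char}
Let $\xi\in R$ be $\epsilon$-balanced.
\begin{enumerate}
\item For every nonzero $c\in R$ we have $|\E\psi(c\xi)|\le\exp(-4\epsilon/a^2)$.
\item If $L$ is a finite abelian group and $\lambda:L\to R$ is a nonzero homomorphism, then
\[
\sum_{w\in L}|\E\psi(\lambda(w)\xi)|\le|L|\sqrt{1-\epsilon}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta=\xi-\xi'$, where $\xi'$ is an independent copy of $\xi$. Then $|\E\psi(c\xi)|^2=\E\psi(c\eta)$. The annihilator of a nonzero $c$ lies in $pR$ for some prime $p\mid a$, so $\Prob(c\eta=0)\le1-\epsilon$. Taking real parts gives
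\[
|\E\psi(c\xi)|^2\le1-\epsilon\bigl(1-\cos(2\pi/a)\bigr)\le1-8\epsilon/a^2,
\]
which implies (1). By orthogonality of characters,
\[
\frac1{|L|}\sum_{w\in L}|\E\psi(\lambda(w)\xi)|^2=\Prob\bigl(\lambda(w)\eta=0\text{ for all }w\in L\bigr)\le1-\epsilon,
\]
and (2) follows by Cauchy--Schwarz.
\end{proof}

We quote two classical facts. The first is the skew normal form \cite[Chapter IV]{Newman}. The second is due to Carlitz \cite{Carlitz} and MacWilliams \cite{MacW}; see also \cite[Sections 4 and 5]{FG}.

\begin{lemma}\label{lem:classical}
Let $p$ be a prime.
\begin{enumerate}
\item Every matrix in $\Alt_n(\Z_p)$ is congruent to a block diagonal matrix with blocks $(0)$ and $\left(\begin{smallmatrix}0&p^k\\-p^k&0\end{smallmatrix}\right)$, $k\ge0$.
\item A uniform matrix in $\fM_m(\F_p)$ has corank $\kappa$ with probability $\prod_{k=1+\kappa}^{\lceil m/2\rceil}(1-p^{1-2k})$.
\end{enumerate}
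\end{lemma}

\section{The cokernel and its pairing in the Haar model}\label{sec:haar}

Fix a prime $p$, and identify the $p$-primary part of $\Q/\Z$ with $\Q_p/\Z_p$. Let $G$ be a finite abelian $p$-group of rank $r$ with a perfect pairing $\pair_G$, symmetric if $\sigma=1$ and alternating if $\sigma=-1$. In this section cokernels are taken over $\Z_p$.

\begin{defi}
A matrix $M\in\Sym_n(\Z_p)$ \emph{has type $G$} if it is nonsingular and its cokernel with pairing is isomorphic to $(G,\pair_G)$. A matrix $M\in\Alt_n(\Z_p)$ \emph{has type $G$} if it has corank $\kappa$ and $\Cok_{\tors}(M)\simeq G$.
\end{defi}

\begin{prop}\label{prop:haar}
\leavevmode
\begin{enumerate}
\item Suppose $p^dG=0$. Whether $M\in\fM_n(\Z_p)$ has type $G$ depends only on the congruence class of its reduction modulo $p^{2d+1}$.
\item If $M\in\fM_n(\Z_p)$ is Haar-distributed, then
\[
\Prob(M\text{ has type }G)=\frac{|G|^{-\sigma-\kappa}}{|\Aut(G,\pair_G)|}\prod_{k\ge1+\kappa}(1-p^{1-2k})+O_G(p^{-n}).
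\]
\end{enumerate}
\end{prop}

\begin{proof}
Give the group
\[
N(M)=\{x\in\Q_p^n:Mx\in\Z_p^n\}/\Z_p^n\subset(\Q_p/\Z_p)^n
\]
the pairing $x^TMy\bmod\Z_p$. It is finite exactly when $M$ is nonsingular, and its $p$-torsion has dimension $\corank(M\bmod p)$. The matrix $M$ has type $G$ if and only if
\begin{equation}\label{eq:type}
N(M)\simeq G\oplus(\Q_p/\Z_p)^\kappa
\end{equation}
as groups with pairing, where the second summand pairs trivially with everything. Indeed, for nonsingular symmetric $M$ the map $x\mapsto Mx$ is an isometry from $N(M)$ onto $\Cok(M)$. For alternating $M$, use Lemma~\ref{lem:classical}(1) and the uniqueness of the alternating pairing on $G$.

Call an injective homomorphism $\phi:G\to(\Q_p/\Z_p)^n$ \emph{adapted} to $M$ if it maps into $N(M)$ and preserves the pairings. We claim that
\begin{equation}\label{eq:criterion}
M\text{ has type }G\iff\text{some }\phi\text{ is adapted to }M\text{ and }\corank(M\bmod p)=r+\kappa.
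\end{equation}
The forward implication is immediate from \eqref{eq:type}. Conversely, since $\pair_G$ is perfect, an adapted $\phi$ gives an orthogonal decomposition $N(M)=\phi(G)\oplus C$. The $p$-torsion of $C$ has dimension $\kappa$. If $\kappa=0$, then $C=0$. If $\kappa=1$, then $C$ is infinite because $\det M=0$, so $C\simeq\Q_p/\Z_p$, and this group carries no nonzero pairing. This proves \eqref{eq:criterion}.

The image of any $\phi$ is killed by $p^d$, so the right side of \eqref{eq:criterion} depends only on $M\bmod p^{2d+1}$. Moreover, $\phi$ is adapted to $U^TMU$ exactly when $U\phi$ is adapted to $M$, and every $U\in\GL_n(\Z/p^{2d+1}\Z)$ lifts to $\GL_n(\Z_p)$. This gives (1).

For (2) we may assume $n\ge r$. By \eqref{eq:type}, a matrix of type $G$ has exactly $|\Aut(G,\pair_G)|\,|G|^\kappa$ adapted maps. Hence
\begin{equation}\label{eq:count}
|\Aut(G,\pair_G)|\,|G|^\kappa\,\Prob(M\text{ has type }G)=\sum_\phi\Prob\bigl(\phi\text{ is adapted},\ \corank(M\bmod p)=r+\kappa\bigr).
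\end{equation}
Write $G$ as a direct sum of cyclic groups with generators $g_1,\dots,g_r$ of orders $d_1,\dots,d_r$. A homomorphism $g_i\mapsto v_i/d_i$, with $v_i\in\Z_p^n$, is injective exactly when $v_1,\dots,v_r$ are independent modulo $p$. So there are $|G|^n\prod_{j=n-r+1}^n(1-p^{-j})$ injections, and $\GL_n(\Z_p)$ permutes them transitively. Haar measure is invariant under congruence, so every term in \eqref{eq:count} equals the term for $\phi(g_i)=e_i/d_i$.

Put $g_i=0$ and $d_i=1$ for $r<i\le n$. This particular $\phi$ is adapted if and only if
\[
\frac{M_{ij}}{d_id_j}\equiv\langle g_i,g_j\rangle_G\pmod{\Z_p}\qquad\text{for all }i,j\in[n].
\]
(Multiplying by $d_i$ shows that these conditions force $\phi(g_j)\in N(M)$.) They prescribe each free entry $M_{ij}$ modulo $d_id_j$, so they hold with probability $|G|^{-n-\sigma}$. They make the first $r$ rows and columns vanish modulo $p$, and they do not involve the remaining block of size $n-r$. The corank condition then says that this block has corank $\kappa$ modulo $p$. Since $r$ is even in the alternating case, Lemma~\ref{lem:classical}(2) applies with the same $\kappa$, and
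\[
\Prob(M\text{ has type }G)=\frac{|G|^{-\sigma-\kappa}}{|\Aut(G,\pair_G)|}\prod_{j=n-r+1}^n(1-p^{-j})\prod_{k=1+\kappa}^{\lceil(n-r)/2\rceil}(1-p^{1-2k}).
\]
This implies (2).
\end{proof}

\section{The Fourier estimate}\label{sec:fourier}

Call $(u,v)\in R^n\times R^n$ \emph{nontrivial} if the linear form $X\mapsto u^TXv$ is not identically zero on $\fM_n(R)$. For a random matrix $M\in\fM_n(R)$, put
\[
\Sigma(M)=\sum_{(u,v)\text{ nontrivial}}\bigl|\E\psi(u^TMv)\bigr|.
\]

\begin{prop}\label{prop:fourier}
If $M\in\fM_n(R)$ is $\epsilon$-balanced, then
\[
\Sigma(M)\le a^n(1-\epsilon)^{n/2}\exp\bigl(O_{a,\epsilon}(n^{3/4})\bigr).
\]
\end{prop}

\begin{proof}
Record $(u,v)$ by the points $w_i=(u_i,v_i)\in R^2$. On $R^2$ define
\[
B\bigl((s,t),(s',t')\bigr)=st'+\sigma s't,\qquad q(s,t)=st.
\]
Then $u^TMv=\sum_{i<j}B(w_i,w_j)M_{ij}+\sum_iq(w_i)M_{ii}$, where the last sum vanishes in the alternating case. By independence,
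\begin{equation}\label{eq:product}
\bigl|\E\psi(u^TMv)\bigr|=\prod_{i<j}\bigl|\E\psi(B(w_i,w_j)M_{ij})\bigr|\prod_i\bigl|\E\psi(q(w_i)M_{ii})\bigr|.
\end{equation}
Every factor is at most $1$, and the factor for a pair of indices is unchanged if they are swapped.

The form $B$ is perfect, so $|L||L^\perp|=a^2$ for each subgroup $L\subset R^2$. If $L$ is \emph{isotropic}, meaning $L\subset L^\perp$, then $|L|$ divides $a$. Thus an isotropic $L$ has either $|L|\le a/2$, or $|L|=a$ and $L=L^\perp$.

Put $m=n^{2/3}$, and call a point of $R^2$ \emph{frequent} if it equals $w_i$ for more than $m$ indices $i$. Let $L$ be the subgroup generated by the frequent points, and let $S=\{i:w_i\notin L\}$. Then $|S|\le a^2m$.

If $L$ is not isotropic, then $B(w,w')\neq0$ for two frequent points $w,w'$, possibly equal. At least $m(m-1)/2$ pairs $i<j$ then have $B(w_i,w_j)\ne0$. By Lemma~\ref{lem:char}(1), all such $(u,v)$ together contribute at most
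\[
a^{2n}\exp\bigl(-2\epsilon m(m-1)/a^2\bigr)=O_{a,\epsilon}(1).
\]

For the remaining terms, fix the isotropic subgroup $L$, the set $S$, and the points $w_i\notin L$ for $i\in S$. There are at most $O_a(1)\cdot(a^2n+1)^{a^2m}\le\exp(O_a(n^{3/4}))$ choices. We claim that for each choice, the sum of \eqref{eq:product} over the points $w_j\in L$, $j\notin S$, that give a nontrivial pair is at most
\begin{equation}\label{eq:claim}
\bigl(a\sqrt{1-\epsilon}\bigr)^{n-|S|}.
\end{equation}
Since $a\sqrt{1-\epsilon}\ge1$, this proves the proposition.

\smallskip\noindent\textbf{Case 1. $|L|\le a/2$.} There are at most $(a/2)^{n-|S|}$ terms, and $1/2\le\sqrt{1-\epsilon}$.

\smallskip\noindent\textbf{Case 2. $|L|=a$ and $S\neq\emptyset$.} Pick $i\in S$. Since $w_i\notin L=L^\perp$, the homomorphism $\lambda=B(w_i,\cdot)$ is nonzero on $L$. Keep only the factors of \eqref{eq:product} belonging to $M_{ij}$ with $j\notin S$. The sum is then at most
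\[
\prod_{j\notin S}\,\sum_{w\in L}\bigl|\E\psi(\lambda(w)M_{ij})\bigr|,
\]
and Lemma~\ref{lem:char}(2) gives \eqref{eq:claim}.

\smallskip\noindent\textbf{Case 3. $|L|=a$ and $S=\emptyset$.} All the coefficients $B(w_i,w_j)$ vanish. So there are no nontrivial pairs unless $M$ is symmetric and $q$ is nonzero on $L$. In that event the identity $q(w+w')=q(w)+q(w')+B(w,w')$ shows that $q$ is a homomorphism on $L$. The sum is at most $\prod_j\sum_{w\in L}|\E\psi(q(w)M_{jj})|$, and Lemma~\ref{lem:char}(2) again gives \eqref{eq:claim}.
\end{proof}

\section{Proof of the symmetric and alternating cases}\label{sec:proof}

\begin{thm}\label{thm:quotient}
Let $M\in\fM_n(R)$ be $\epsilon$-balanced, and let $H\in\fM_n(R)$ be uniform. For every function $f:\fM_n(R)\to[0,1]$ that is constant on congruence classes,
\[
|\E f(M)-\E f(H)|\le(1-\epsilon)^{n/4}\exp\bigl(O_{a,\epsilon}(n^{3/4})\bigr)=O_{a,\epsilon}\bigl(\exp(-\epsilon n/5)\bigr).
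\]
\end{thm}

We first deduce the two main theorems.

\begin{proof}[Proof of Theorems~\ref{thm:sym} and~\ref{thm:alt}, assuming Theorem~\ref{thm:quotient}]
The assertion for $G\notin\mathcal S_P$ follows from Lemma~\ref{lem:classical}(1). In every other case $G$ carries a perfect pairing of the relevant kind. It is the orthogonal sum of its Sylow subgroups $G_p$, and its isometry group is the product of theirs. Let $n$ denote the size of the matrix. The event to be estimated is that the matrix has type $G_p$ over $\Z_p$ for every $p\in P$.

Choose $d\ge0$ with $p^dG_p=0$ for all $p\in P$, and put $a=\prod_{p\in P}p^{2d+1}$. By Proposition~\ref{prop:haar}(1), the indicator of the event is a function $f$ of the reduction modulo $a$, and $f$ is constant on congruence classes. The reductions of $H$ modulo the prime powers $p^{2d+1}$ are independent, and each is distributed as the reduction of a Haar matrix over $\Z_p$. Proposition~\ref{prop:haar}(2) therefore gives
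\[
\E f(H)=\frac{|G|^{-\sigma-\kappa}}{|\Aut(G,\pair_G)|}\prod_{p\in P}\prod_{k\ge1+\kappa}(1-p^{1-2k})+O_{G,P}(2^{-n}).
\]
For $(\sigma,\kappa)=(1,0)$, $(-1,0)$ and $(-1,1)$, the main terms are the three stated limits. Now apply Theorem~\ref{thm:quotient} and note that $2^{-n}\le\exp(-\epsilon n/5)$.
\end{proof}

Theorem~\ref{thm:quotient} rests on the following bound for the cost of replacing one row and column.

\begin{prop}\label{prop:replace}
Let $M\in\fM_n(R)$ have independent free entries, and let $i\in[n]$. Form $M^*$ by replacing the free entries in the $i$th row and column of $M$ with new independent uniform elements of $R$. For $f$ as in Theorem~\ref{thm:quotient},
\[
|\E f(M)-\E f(M^*)|^2\le a^{1-n}\,\Sigma(M).
\]
\end{prop}

\begin{proof}
Let $A$ be the matrix $M$ with its $i$th row and column deleted, and let $x=Me_i$ be the $i$th column. These are independent and together determine $M$. Put $Y=\{y\in R^n:y_i=0\}$. The column $x$ lies in $\Omega=R^n$ in the symmetric case, and in $\Omega=Y$ in the alternating case. Let $\mu$ be its law. The $i$th column of $M^*$ is uniform on $\Omega$.

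\smallskip\noindent\textbf{Step 1. Averaging over a group.}
For $y\in Y$ put $U_y=I+ye_i^T$, so that $U_yU_{y'}=U_{y+y'}$. The congruence $M\mapsto U_y^TMU_y$ fixes $A$ and sends $x$ to
\[
T_yx=U_y^TMU_ye_i.
\]
For each value of $A$, the maps $T_y$ define an action of $Y$ on $\Omega$, and $f(A,\cdot)$ is constant on its orbits.

Let $y$ be uniform in $Y$ and independent of $M$, and let $\mu_A$ be the law of $T_yx$ given $A$. Thus $\mu_A$ spreads the $\mu$-mass of each orbit evenly over that orbit, and $\sum_t h(t)\mu(t)=\sum_th(t)\mu_A(t)$ for every function $h$ that is constant on orbits. We use this twice, first with $h=f(A,\cdot)$ and then with $h=\mu_A$. By Jensen's inequality and Cauchy--Schwarz,
\begin{align}
|\E f(M)-\E f(M^*)|^2
&\le\E_A\Bigl(\sum_{t\in\Omega}\bigl|\mu_A(t)-|\Omega|^{-1}\bigr|\Bigr)^2
\le|\Omega|\,\E_A\sum_{t\in\Omega}\mu_A(t)^2-1\notag\\
&=|\Omega|\,\E_A\sum_{t\in\Omega}\mu_A(t)\mu(t)-1
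=|\Omega|\,\Prob(T_yx=x')-1,\label{eq:collision}
\end{align}
where $x'$ has law $\mu$ and is independent of $(M,y)$.

\smallskip\noindent\textbf{Step 2. The collision probability.}
The characters of $\Omega$ are $t\mapsto\psi(c^Tt)$ for $c\in\Omega$, and $c^TT_yx=(U_yc)^TM(e_i+y)$. By Fourier inversion,
\begin{align*}
|\Omega|\,\Prob(T_yx=x')-1
&=\sum_{c\in\Omega\setminus\{0\}}\E\psi(c^TT_yx)\,\E\psi(-c^Tx')\\
&\le\frac1{|Y|}\sum_{y\in Y}\sum_{c\in\Omega\setminus\{0\}}\Bigl|\E_M\,\psi\bigl((U_yc)^TM(e_i+y)\bigr)\Bigr|.
\end{align*}
The pair $(u,v)=(U_yc,\,e_i+y)$ determines $y$ and then $c$, so no pair occurs twice. Each pair is nontrivial: as $X$ runs over $\fM_n(R)$, the column $U_y^TXU_ye_i$ runs over all of $\Omega$, and $c\neq0$. The last expression is therefore at most $\Sigma(M)/|Y|=a^{1-n}\Sigma(M)$. With \eqref{eq:collision}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quotient}]
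Make the replacement of Proposition~\ref{prop:replace} for $i=1,\dots,n$ in turn. Every intermediate matrix is $\epsilon$-balanced, and the last one is uniform. By Propositions~\ref{prop:replace} and~\ref{prop:fourier}, each of the $n$ steps changes the expectation of $f$ by at most $(1-\epsilon)^{n/4}\exp(O_{a,\epsilon}(n^{3/4}))$. Sum over the steps and use $1-\epsilon\le\exp(-\epsilon)$.
\end{proof}

Shrinking the group $Y$ gives universality for the joint law of the outermost corners. Their cokernels were studied in \cite[Propositions 6.4 and 7.4]{Shen} for a fixed number of corners.

\begin{prop}\label{prop:corners}
Let $M$ and $H$ be as in Theorem~\ref{thm:quotient}, and let $0\le k<n$. If $f:\fM_n(R)\to[0,1]$ depends only on the congruence classes of the upper-left corners of sizes $n-k,\dots,n$, then
\[
|\E f(M)-\E f(H)|\le a^{k/2}(1-\epsilon)^{n/4}\exp\bigl(O_{a,\epsilon}(n^{3/4})\bigr).
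\]
\end{prop}

\begin{proof}
In the proof of Proposition~\ref{prop:replace}, keep $\Omega$ and average only over the subgroup of vectors $y$ supported on $[n-k]\setminus\{i\}$. For such $y$, the matrix $U_y$ preserves the span of $e_1,\dots,e_t$ for each $t\ge n-k$, so $f(A,\cdot)$ is still constant on orbits. The subgroup has order at least $a^{n-k-1}$, and the bound becomes $a^{k+1-n}\Sigma(M)$. Conclude as in Theorem~\ref{thm:quotient}.
\end{proof}

\appendix
\section{Index of notations}\label{sec:index}

\begin{center}
\begin{tabular}{@{}ll@{}}
\toprule
\textbf{Notation}&\textbf{Meaning}\\
\midrule
$\fM_n$, $\sigma$&$\Sym_n$ with $\sigma=1$, or $\Alt_n$ with $\sigma=-1$\\
$\kappa$&$1$ for alternating matrices of odd size, otherwise $0$\\
$R$, $\psi$&the ring $\Z/a\Z$ and its character $\exp(2\pi\sqrt{-1}\,t/a)$\\
$N(M)$&the kernel of $M$ on $(\Q_p/\Z_p)^n$, with pairing $x^TMy$\\
$\Sigma(M)$&the sum of $|\E\psi(u^TMv)|$ over nontrivial pairs $(u,v)$\\
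$B$, $q$&the forms on $R^2$ giving the coefficients of $u^TMv$\\
$U_y$, $T_y$&the matrix $I+ye_i^T$ and its action on the $i$th column\\
\bottomrule
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{BKLPR} M. Bhargava, D. M. Kane, H. W. Lenstra Jr., B. Poonen, and E. Rains, \emph{Modeling the distribution of ranks, Selmer groups, and Shafarevich--Tate groups of elliptic curves}, Camb. J. Math. \textbf{3} (2015), 275--321.

\bibitem{Carlitz} L. Carlitz, \emph{Representations by skew forms in a finite field}, Arch. Math. \textbf{5} (1954), 19--31.

\bibitem{CKLPW} J. Clancy, N. Kaplan, T. Leake, S. Payne, and M. M. Wood, \emph{On a Cohen--Lenstra heuristic for Jacobians of random graphs}, J. Algebraic Combin. \textbf{42} (2015), 701--723.

\bibitem{FJSS} A. Ferber, V. Jain, A. Sah, and M. Sawhney, \emph{Random symmetric matrices: rank distribution and irreducibility of the characteristic polynomial}, Math. Proc. Cambridge Philos. Soc. \textbf{174} (2023), 233--246.

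\bibitem{FW} E. Friedman and L. C. Washington, \emph{On the distribution of divisor class groups of curves over a finite field}, Th\'eorie des nombres (Quebec, 1987), de Gruyter, 1989, 227--239.

\bibitem{FG} J. Fulman and L. Goldstein, \emph{Stein's method and the rank distribution of random matrices over finite fields}, Ann. Probab. \textbf{43} (2015), 1274--1314.

\bibitem{Hodges} E. Hodges, \emph{The distribution of sandpile groups of random graphs with their pairings}, Trans. Amer. Math. Soc. \textbf{377} (2024).

\bibitem{ILL} R. Impagliazzo, L. A. Levin, and M. Luby, \emph{Pseudo-random generation from one-way functions}, Proc. 21st ACM Symposium on Theory of Computing (1989), 12--24.

\bibitem{JLY} J. Jung, J. Lee, and M. Yu, \emph{Sharp threshold for universality of cokernels of classical random matrix models over the $p$-adic integers}, arXiv:2603.12879 (2026).

\bibitem{Lvov} N. Lvov, \emph{Universality results for random matrices over finite local rings}, arXiv:2601.10821 (2026).

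\bibitem{MacW} J. MacWilliams, \emph{Orthogonal matrices over finite fields}, Amer. Math. Monthly \textbf{76} (1969), 152--164.

\bibitem{Maples} K. Maples, \emph{Cokernels of random matrices satisfy the Cohen--Lenstra heuristics}, arXiv:1301.1239 (2013).

\bibitem{MaplesSym} K. Maples, \emph{Symmetric random matrices over finite fields}, unpublished announcement (2013).

\bibitem{Newman} M. Newman, \emph{Integral Matrices}, Academic Press, 1972.

\bibitem{NW} H. H. Nguyen and M. M. Wood, \emph{Local and global universality of random matrix cokernels}, Math. Ann. \textbf{391} (2025); arXiv:2210.08526.

\bibitem{Shen} J. Shen, \emph{Quantitative universality for cokernels of matrices with symmetries}, arXiv:2601.09704 (2026).

\bibitem{Wood} M. M. Wood, \emph{The distribution of sandpile groups of random graphs}, J. Amer. Math. Soc. \textbf{30} (2017), 915--958.

\end{thebibliography}

\end{document}
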